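# Equivalence of streaming transducers with second-order substitution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for deciding equivalence of streaming transducers, in which the basis theorem of difference algebra replaces Hilbert's basis theorem. Our main application concerns registers that hold terms with variables and are updated by second-order substitution, that is, macro tree transducers on words. Equivalence is decidable when each variable occurs at a bounded number of depths. There is no restriction on the number of variables, on how often they are copied, or on how registers are copied and nested. The criterion also applies to noncommutative polynomial automata with boundedly many homogeneous components, and to transducers that compose uniform morphisms. In contrast, a single commutative output symbol makes equivalence undecidable, even with one variable occurring at one depth.

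## 1 Introduction

A streaming transducer reads a word once, updates finitely many registers, and builds its output from their final contents. Bianchini and Puppis [4] develop a minimization theory for these devices over an abstract data structure. Their results for finite transducers assume *compactness*: every system of equations between updates is equivalent to a finite subsystem. Their procedure for merging states also needs an *equivalence test*. They treat terms that grow at the leaves and terms that grow at the root, and propose second-order substitution as a common generalization.

That generalization meets an old obstacle. Transducers with second-order substitution are the deterministic macro tree transducers [10] with monadic input, and equivalence of macro tree transducers has been open since the early 1980s [7, 16]. The difficult transducers are those that both *copy* variables and *nest* registers. Their outputs can have doubly exponential size, and the natural encoding by polynomials leads to an undecidable problem [5].

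We show that copying and nesting can be handled together. The quantity we bound is the *spread* of a term: the largest number of distinct depths at which one of its variables occurs.

**Theorem 1 (summary of Theorems 8, 12 and 13).** *Equivalence is decidable in each of the following classes, where $r\ge1$ is part of the input:*

1. *streaming transducers with second-order substitution whose register values have spread at most $r$;*
2. *polynomial automata over noncommuting indeterminates whose register values have at most $r$ homogeneous components;*
3. *streaming transducers that compose uniform word morphisms.*

*Membership in the first two classes is decidable. Their data structures satisfy compactness for solutions obeying the bound $r$.*

Depth can be measured with weights, so the theorem also applies to nesting depth in encodings of unranked trees. In one important case, only one of the two transducers needs to be restricted. If the leaves of each output of $A$ lie at boundedly many depths, then we can compare $A$ with an *arbitrary* second-order transducer (Theorem 11). This covers perfectly balanced outputs, such as complete decision trees, and unranked outputs of bounded depth.

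The result depends on the output trees being ordered. If one binary symbol is commutative, then compactness fails and equivalence is undecidable, already for one variable and spread 1 (Theorem 14).

We do not settle equivalence of all macro tree transducers: unbounded spread and branching inputs are not covered.

The proof gives every depth its own commuting indeterminates. Placing a term below $d$ levels then applies the $d$-th power of a shift to its encoding. The number $d$ depends on the input, so substitution is not a polynomial operation. However, all powers of the shift are field endomorphisms, and they commute. We therefore treat them as *unknown commuting endomorphisms*. Equations between registers become partial difference equations, which have finite bases and recursively enumerable consequences.

### 1.1 Related work

Hilbert's basis theorem gives compactness for word equations [1]. It also underlies the equivalence tests for HDT0L systems [8], polynomial automata [3], top-down tree-to-string transducers [15], and transducers with unordered contexts having boundedly many holes [5]. From this line of work we take the search for a finite inductive invariant, run in parallel with a search for a counterexample. The notion of simulation below follows [5].

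For macro tree transducers, equivalence is decidable in the MSO-definable case [9], in the cases that reduce to [15], and in the separated non-nested case [7, 16]. These results allow tree inputs. On word inputs, however, their outputs have at most exponential size, whereas ours can be doubly exponential (Example 3). Our class contains all transducers whose register values have boundedly many variable occurrences. It is incomparable with the separated non-nested class. Boiret, Piórkowski and Schmude [5] leave open the treatment of general unordered contexts, and Theorem 14 gives a negative answer for contexts with a copied hole.

The basis theorem we use is due to Ritt and Raudenbush [13] for one endomorphism, and to Cohn [6] for several. Indexing letters by their places is the letterplace encoding, whose skew polynomial form is due to La Scala and Levandovskyy [11]. Mikhalev, Mustafa and Umirbaev [12] use differential algebra to prove compactness for some nonassociative algebras. The step added here is to make the data-dependent powers of the shift into unknowns of the system.

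### 1.2 Organization of the paper

Section 2 introduces terms and their spread, and Section 3 proves the basis theorem in the form we need. Section 4 defines the transducers. Section 5 establishes the general criterion, and Section 6 applies it. Section 7 describes what remains open.

## 2 Preliminaries

### 2.1 Terms

Let $\Gamma$ be a finite ranked alphabet. By adding symbols if necessary, we assume that it has at least two constants. We write $T_k$ for the set of terms over $\Gamma$ and the variables $y_1,\dots,y_k$. A variable may occur any number of times, including zero. The terms in $T_0$ are *ground*. For $t\in T_k$ and $u_1,\dots,u_k\in T_l$, the term $t[u_1,\dots,u_k]\in T_l$ is obtained by replacing every $y_j$ with $u_j$.

### 2.2 Clocks and spread

A *clock* $\omega$ assigns a weight $\omega(f,i)\in\mathbb N$ to each argument position $i$ of each symbol $f$. We require that every symbol has at most one position of weight zero. The *$\omega$-depth* of a node is the sum of the weights on the path from the root to that node. A term has *$\omega$-spread at most $r$* if each of its variables occurs at no more than $r$ distinct $\omega$-depths. Ground subterms are unconstrained.

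The clock with all weights 1 gives ordinary depth. In the first-child/next-sibling encoding of an unranked tree, giving weight 1 to first children and weight 0 to next siblings gives nesting depth. Under that clock, a list of arbitrarily many copies of $y_1$ has spread 1.

## 3 Finite bases via difference algebra

Fix $m,n\in\mathbb N$, and let $\Theta\cong\mathbb N^m$ be the free commutative monoid on $\sigma_1,\dots,\sigma_m$. A *difference polynomial* is an element of
$$R=\mathbb Q[\,\theta v_j:\theta\in\Theta,\ 0\le j\le n\,],$$
where the $\theta v_j$ are distinct commuting indeterminates. Each $\eta\in\Theta$ acts on $R$ by sending $\theta v_j$ to $(\eta\theta)v_j$.

A *point* consists of a field of characteristic zero, $m$ commuting endomorphisms of that field, and a value in the field for each $v_j$. Difference polynomials are evaluated at points in the evident way. Field endomorphisms are injective, so $f$ vanishes at a point if and only if $\eta f$ does.

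We write $S\models f$ if $f$ vanishes at every point at which all members of $S$ vanish. Points are the models of a recursive first-order theory. By the compactness and completeness theorems of first-order logic:

- if $S\models f$, then $S_0\models f$ for some finite $S_0\subseteq S$;
- the relation $S_0\models f$, for finite $S_0$, is recursively enumerable.

A *basis* of $S$ is a finite subset $S_0\subseteq S$ such that $S_0\models f$ for all $f\in S$.

**Lemma 2 (basis theorem [6, 13]).** *Every subset of $R$ has a basis.*

*Proof.* We include the classical reduction argument, which is short in this formulation.

Suppose that some set has no basis. The union of a chain of such sets has no basis either, so Zorn's lemma gives a maximal such set $P$. By maximality:

$(\star)$ For each $h\notin P$, there is a finite $P_h\subseteq P$ such that $P_h\cup\{h\}$ entails every member of $P$.

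It follows that $P$ contains all its consequences. Otherwise some $h\notin P$ is entailed by a finite $P_0\subseteq P$, and $P_0\cup P_h$ is a basis of $P$. In particular, $P$ is an ideal closed under $\Theta$. It contains no nonzero rational number, since that number alone would form a basis.

Order the indeterminates $\theta v_j$ first by the total degree of $\theta$, then lexicographically by $\theta$, and finally by $j$. This is a well-order, and the action of $\Theta$ preserves it. The *leader* of a nonconstant polynomial $f$ is its largest indeterminate $u$. If $f$ has degree $d$ in $u$, then its *rank* is $(u,d)$, and its *initial* $h_f$ is the coefficient of $u^d$. Ranks are well-ordered lexicographically, and we place constants below all other polynomials.

For each $j$, consider the pairs $(\theta,d)\in\mathbb N^{m+1}$ such that some $f\in P$ has rank $(\theta v_j,d)$ and initial outside $P$. By Dickson's lemma, only finitely many of these pairs are minimal in the componentwise order. Choose a witnessing polynomial for each $j$ and each minimal pair, and let $F$ be the finite set of these witnesses. We claim that
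$$B=F\cup\bigcup_{g\in F}P_{h_g}$$
is a basis of $P$.

Take a point at which $B$ vanishes. If $h_g$ vanishes there for some $g\in F$, then $P$ vanishes by $(\star)$. Otherwise no $\eta h_g$ vanishes, for $g\in F$ and $\eta\in\Theta$. In this case we show by induction on rank that every $f\in P$ vanishes. The only constant in $P$ is zero, so let $f$ have rank $(u,d)$.

- If $h_f\in P$, then $h_f$ and $f-h_fu^d$ are members of $P$ of lower rank. Both vanish, and hence so does $f$.
- If $h_f\notin P$, then there are $g\in F$ and $\eta\in\Theta$ such that $\eta g$ has rank $(u,d')$ with $d'\le d$. The polynomial
$$(\eta h_g)\,f-h_f\,u^{d-d'}\,(\eta g)$$
belongs to $P$ and has lower rank than $f$, so it vanishes. Since $\eta g$ vanishes and $\eta h_g$ does not, $f$ vanishes.

Thus $B$ is a basis of $P$, a contradiction. ∎

## 4 The transducer model

### 4.1 Data structures

A *data structure* is a many-sorted algebra with computable operations and decidable equality. An *expression* is built from sorted register names using these operations. An *update* is a tuple of expressions, in which a register may be used any number of times. We consider three concrete data structures.

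- **Second-order term algebra.** The data of sort $k$ are the terms in $T_k$. The operations are substitution and a constant for each term. Equivalently, an expression is a term in which a register of sort $k$ may be used as a symbol of rank $k$.
- **Noncommutative polynomial algebra.** The data are the elements of $\mathbb Q\langle\Delta\rangle$, for a finite alphabet $\Delta$. The operations are addition, multiplication and constants.
- **Uniform morphism algebra.** For $k,l\ge1$, the data of sort $(k,l)$ are the morphisms $\{1,\dots,k\}^*\to\{1,\dots,l\}^*$ that send all letters to words of one common positive length. The operations are composition and constants.

We will reduce all three to data structures of the following kind. Let $K$ be a computable field of characteristic zero. Let $G$ be a computable commutative monoid acting computably on $K$ by field endomorphisms. We assume that there is an element $\xi\in K$ for which $g\mapsto g(\xi)$ is injective.

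The **skew algebra** $K[G]$ consists of the finite formal sums $\sum_g c_g\,g$, with $c_g\in K$ and $g\in G$. Its operations are constants, addition, multiplication and a unary operation $\varepsilon$. The last two are defined by distributivity and
$$(c\,g)(c'g')=\bigl(c\cdot g(c')\bigr)\,gg',\qquad \varepsilon\Bigl(\sum_g c_g\,g\Bigr)=\sum_g c_g .$$
Here $c\in K$ is identified with $c\,1_G$. Checking single summands shows that
$$\varepsilon(aa')=\varepsilon\bigl(a\,\varepsilon(a')\bigr).\tag{1}$$

We write $\|a\|$ for the number of nonzero coefficients of $a$. A tuple is *$r$-sparse* if $\|a\|\le r$ for each of its entries $a$. Sparsity restricts neither the coefficients nor the elements of $G$ that occur.

### 4.2 Streaming transducers

We use the finite transducers of [4]. A *transducer* has finitely many control states, each carrying a finite tuple of sorted registers. It has an initial state and an initial valuation. For each state and input letter there is at most one transition, which specifies a target state and an update. Some states are final and carry an output expression. The transducer thus computes a partial function on words. Two transducers are *equivalent* if they compute the same partial function.

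A transducer over the second-order term algebra is called a *second-order STT* (string-to-term transducer), and its outputs are ground terms. Reading a monadic tree from leaf to root identifies these devices with total deterministic macro tree transducers with regular look-ahead, restricted to a regular domain. The downward and upward STTs of [4] are special cases of spread at most 1. So are copyful streaming string transducers, with words represented as unary terms.

**Example 3.** Let $X,Y$ be registers of sort 2, both initialized to $f(y_1,y_2)$. Write $\bar X$ for $X[y_2,y_1]$, and similarly for $\bar Y$. Consider two transducers over a one-letter input alphabet, with respective updates
$$(X,Y):=(X[Y,\bar Y],\,X)\qquad\text{and}\qquad(X,Y):=(Y[X,\bar X],\,X).$$
Both output $X[0,1]$, where $0,1$ are constants.

By induction, each register holds the complete decision tree of a parity function, and the numbers of bits follow the Fibonacci recurrence. The transducers are therefore equivalent, although they split their outputs at different depths. Their outputs have doubly exponential size, and all their register values have spread 1.

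### 4.3 Simulations

A *simulation* of a data structure in $K[G]$ consists of a computable injective map $\alpha$ from each sort to a finite power of $K[G]$. For each operation $o$, one must be able to compute a tuple of expressions $e_o$ such that
$$\alpha(o(d_1,\dots,d_k))=e_o(\alpha(d_1),\dots,\alpha(d_k)).$$
A simulation translates every transducer into one over $K[G]$ with the same control, whose output is a tuple. We call the original transducer *$r$-sparse* if the encodings of all its reachable valuations are $r$-sparse.

## 5 A criterion for deciding equivalence

### 5.1 Conditions on sparse valuations

Fix $r\ge1$, a finite tuple of registers, and a finite set $C\subseteq K[G]$. In this subsection, expressions use only constants from $C\cup\mathbb Q$. A *condition* has the form $\|e\|\le s$, where $e$ is an expression and $s\in\mathbb N$. In particular, an equation $e=e'$ is the condition $\|e-e'\|\le0$.

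**Lemma 4 (translation of conditions).** *There is a ring $R$ as in Section 3 with the following property. Each $r$-sparse valuation $d$ determines a point $\pi_d$, and each condition $\gamma$ computably determines a finite set $S_\gamma\subseteq R$, such that*
$$d\text{ satisfies }\gamma\iff S_\gamma\text{ vanishes at }\pi_d.$$

*Proof.* Allocate $r$ *slots* to each register and $\|c\|$ slots to each $c\in C$. Number all the slots $1,\dots,m$. Let $R$ have endomorphism symbols $\sigma_1,\dots,\sigma_m$ and unknowns $v_0,\dots,v_m$.

Given $d$, write each register value and each constant as a sum $\sum_i c_i\,g_i$ over its slots, padding with zero summands if needed. The point $\pi_d$ has field $K$. It interprets $\sigma_i$ by $g_i$, $v_i$ by $c_i$ for $i\ge1$, and $v_0$ by $\xi$. Write $g^\theta$ for the image of $\theta\in\Theta$ under $\sigma_i\mapsto g_i$.

Define $R[\Theta]$ by the same rules as $K[G]$. The map
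$$\sum_\theta p_\theta\,\theta\ \longmapsto\ \sum_\theta p_\theta(\pi_d)\,g^\theta$$
preserves addition, multiplication and $\varepsilon$. Given an expression $e$, replace each register and each constant from $C$ by the sum $\sum_i v_i\,\sigma_i$ over its slots, and evaluate in $R[\Theta]$. This computes a finite set $\Theta_e\subseteq\Theta$ and polynomials $p_\theta\in R$, all independent of $d$, such that
$$e(d)=\sum_{\theta\in\Theta_e}p_\theta(\pi_d)\,g^\theta .$$

Different $\theta$ may give the same element of $G$. By the choice of $\xi$, we have $g^\theta=g^{\theta'}$ exactly when $\theta v_0-\theta'v_0$ vanishes at $\pi_d$. Hence $\|e(d)\|\le s$ if and only if $\Theta_e$ has a partition, with at most $s$ blocks marked, such that the following polynomials vanish at $\pi_d$:

- $\theta v_0-\theta'v_0$, for all $\theta,\theta'$ in the same block;
- $\sum_{\theta\in Z}p_\theta$, for each unmarked block $Z$.

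For the forward direction, partition according to the value of $g^\theta$ and mark the blocks with nonzero sum. For the converse, an unmarked block contributes zero to $e(d)$, and a marked block contributes at most one summand.

Let $S_1,\dots,S_N$ be the sets of polynomials associated with all such marked partitions. Put $S_\gamma=\{f_1\cdots f_N:f_i\in S_i\}$. Over a field, $S_\gamma$ vanishes exactly when some $S_i$ vanishes. ∎

For a finite set $B$ of conditions, write $B\vdash\gamma$ if $\bigcup_{\beta\in B}S_\beta\models f$ for every $f\in S_\gamma$.

**Proposition 5 (effective compactness).**

1. *The relation $\vdash$ is recursively enumerable.*
2. *If $B\vdash\gamma$, then every $r$-sparse valuation satisfying $B$ satisfies $\gamma$.*
3. *Every set $E$ of conditions has a finite subset $B$ such that $B\vdash\gamma$ for all $\gamma\in E$.*

*Proof.* The first item holds because $\models$ is recursively enumerable, and the second follows from Lemma 4. For the third, Lemma 2 gives a basis of $\bigcup_{\gamma\in E}S_\gamma$. Choose finitely many conditions in $E$ whose translations cover that basis. ∎

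The converse of the second item is not needed. What matters is that the third item holds for $\vdash$ itself.

### 5.2 Decidability

**Theorem 6 (equivalence of sparse transducers).** *Suppose that a data structure has a simulation in a skew algebra. Given a transducer and $r\ge1$, one can decide whether the transducer is $r$-sparse. Given $r$ and two $r$-sparse transducers, one can decide whether they are equivalent.*

*Proof.* We first solve an auxiliary problem over $K[G]$. The input is a transducer and, for each state $q$, a finite set $F_q$ of conditions that includes $\|X\|\le r$ for every register $X$ at $q$. The question is whether, for all $q$, every valuation reachable at $q$ satisfies $F_q$.

Negative instances are recognized by enumerating input words.

For positive instances, let $C$ be the set of constants in the instance. For a condition $\gamma$ and an update $u$, let $\gamma[u]$ be the condition obtained by replacing each register by the expression that $u$ assigns to it. Thus $d$ satisfies $\gamma[u]$ exactly when $u(d)$ satisfies $\gamma$. A *certificate* is a family of finite sets of conditions $B_q\supseteq F_q$ such that:

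- the initial valuation satisfies the set attached to the initial state;
- for each transition from $q$ to $q'$ with update $u$, and each $\gamma\in B_{q'}$, we have $B_q\vdash\gamma[u]$.

Certificates are recursively enumerable by Proposition 5(1).

*If a certificate exists, the instance is positive.* A valuation satisfying $B_q$ satisfies $F_q$, and is therefore $r$-sparse. By Proposition 5(2), its successor along a transition to $q'$ satisfies $B_{q'}$. The claim follows by induction on the input.

*If the instance is positive, a certificate exists.* Let $E_q$ be the set of all conditions, with constants in $C\cup\mathbb Q$, that hold for every valuation reachable at $q$. Then $F_q\subseteq E_q$. By Proposition 5(3), there is a finite $B_q$, with $F_q\subseteq B_q\subseteq E_q$, from which every member of $E_q$ is derivable. The initial requirement holds by the definition of $E_q$. For a transition from $q$ to $q'$ with update $u$, and $\gamma\in B_{q'}$, the condition $\gamma[u]$ belongs to $E_q$. Hence $B_q\vdash\gamma[u]$.

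Running the two searches in parallel decides the auxiliary problem.

To decide $r$-sparsity, translate the transducer to $K[G]$ and let $F_q$ contain only the mandatory conditions. To decide equivalence, first compare the domains, which are regular languages. If they agree, translate both transducers and form their synchronous product, which is again $r$-sparse. At each pair of final states, add equations stating that the encoded outputs agree. Since the encoding is injective, this instance is positive exactly when the transducers are equivalent. ∎

## 6 Applications

### 6.1 Second-order string-to-term transducers

Fix a clock $\omega$, and let $\rho$ be the largest rank in $\Gamma$. Put
$$K=\mathbb Q\bigl(x_{\ell,p}:\ \ell\in\{0,\dots,\rho\}\uplus\Gamma,\ p\in\mathbb N\bigr).$$
We call $p$ the *place* of $x_{\ell,p}$. Let $G$ be generated by the shift $\sigma:x_{\ell,p}\mapsto x_{\ell,p+1}$, and take $\xi=x_{0,0}$.

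To the edge from a node labelled $f$ to its $i$-th child, assign
$$e_{f,i}=\begin{cases}x_{i,0}\,\sigma^{\omega(f,i)}&\text{if }\omega(f,i)>0,\\ x_{0,0}&\text{if }\omega(f,i)=0.\end{cases}$$
For a node $\nu$, let $w(\nu)\in K[G]$ be the product of these elements along the path from the root to $\nu$, in that order. For $t\in T_k$, define $\alpha(t)=(a_1(t),\dots,a_k(t),b(t))$ by
$$a_j(t)=\sum_{\nu\text{ labelled }y_j}w(\nu),\qquad b(t)=\sum_{f\in\Gamma}\ \sum_{\nu\text{ labelled }f}\varepsilon\bigl(w(\nu)\,x_{f,0}\bigr).$$

**Lemma 7 (encoding of terms).** *The map $\alpha$ is a simulation. For $r\ge1$, the tuple $\alpha(t)$ is $r$-sparse if and only if $t$ has $\omega$-spread at most $r$.*

*Proof.* *Substitution.* A node of $t[\bar u]$ is either a $\Gamma$-labelled node of $t$, or a node of some $u_j$ placed at an occurrence of $y_j$. In the second case, its path product is the product of the two corresponding path products. Using (1), we obtain
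$$a_l(t[\bar u])=\sum_j a_j(t)\,a_l(u_j),\qquad b(t[\bar u])=b(t)+\sum_j\varepsilon\bigl(a_j(t)\,b(u_j)\bigr).\tag{2}$$
These are expressions of the skew algebra.

*Injectivity.* For a ground term $t=f(t_1,\dots,t_k)$, the element $b(t)$ is the polynomial
$$b(t)=x_{f,0}+\sum_{i:\,\omega(f,i)>0}x_{i,0}\cdot\sigma^{\omega(f,i)}\bigl(b(t_i)\bigr)+\sum_{i:\,\omega(f,i)=0}x_{0,0}\cdot b(t_i).$$
The shifted polynomials in the first sum contain no indeterminate of place 0. Setting $x_{0,0}=0$ therefore removes the last sum and leaves the rest unchanged. The result is a linear form in the indeterminates of place 0. It determines $f$, and it determines $b(t_i)$ for every position of positive weight. The last sum has at most one summand, so subtraction determines the remaining $b(t_i)$, if there is one. By induction, $b(t)$ determines $t$.

Now let $t\ne t'$ belong to $T_k$. They have different labels at some common node. Since $\Gamma$ has two constants, there is a tuple $\bar u$ of constants for which $t[\bar u]$ and $t'[\bar u]$ still differ at that node. Then $b(t[\bar u])\ne b(t'[\bar u])$, and (2) gives $\alpha(t)\ne\alpha(t')$.

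*Sparsity.* If $\nu$ has $\omega$-depth $d$, then $w(\nu)$ is a monomial with coefficient 1, multiplied by $\sigma^d$. There is no cancellation in $a_j(t)$, so $\|a_j(t)\|$ is the number of $\omega$-depths of $y_j$. Finally, $\|b(t)\|\le1$. ∎

We say that a second-order STT has $\omega$-spread at most $r$ if all its reachable register values do. Theorem 6 and Lemma 7 give the main result.

**Theorem 8 (second-order STTs of bounded spread).** *Given a clock $\omega$ and $r\ge1$, one can decide whether a second-order STT has $\omega$-spread at most $r$, and whether two such transducers are equivalent.*

If a common clock and bound are only known to exist, they can be found by enumeration.

We also obtain the compactness assumption of [4], relative to bounded spread.

**Corollary 9 (compactness).** *Fix $\omega$ and $r\ge1$. Every system of equations between second-order expressions in finitely many registers has a finite subsystem with the same solutions of $\omega$-spread at most $r$.*

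*Proof.* Every expression is built by substitution from registers, variables, and the finitely many terms $f(y_1,\dots,y_k)$ with $f\in\Gamma$. The encoding of a variable has entries in $\{0,1\}$. Hence each equation translates into finitely many conditions, all over one finite set $C$. Apply Proposition 5. ∎

We next replace the hypothesis on registers by a hypothesis on outputs.

**Lemma 10 (trimming).** *From a second-order STT $A$, one can compute an equivalent $A^\circ$ with the following property. For all $\omega$ and $r$, if the leaves of each output of $A$ lie at no more than $r$ distinct $\omega$-depths, then $A^\circ$ has $\omega$-spread at most $r$.*

*Proof.* View an expression $e$ as a term in which registers are ranked symbols, and let $d$ be a valuation. Call a node of $e$ *visible* if the following holds along the path to it: whenever the path passes from a register $X$ to its $i$-th argument, $y_i$ occurs in $d(X)$. Induction on $e$ gives three facts.

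- (a) A variable occurs in $e(d)$ exactly when it labels a visible node.
- (b) If $X$ labels a visible node, then an instance of $d(X)$ is a subterm of $e(d)$.
- (c) Changing the values of registers that label no visible node does not change $e(d)$.

By (a), we can refine the control states to record which variables occur in each register. Visibility then depends only on the state.

Define the *live* registers at each state as the least family closed under two rules. A register is live at $q$ if it labels a visible node of the output expression at $q$. It is also live at $q$ if it labels a visible node of an expression that a transition from $q$ assigns to a live register of the target state.

Obtain $A^\circ$ by keeping the refined control and assigning a fixed constant to every register that is not live. By (c) and induction on the input, live registers have the same values as in $A$. The outputs are therefore unchanged.

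Suppose that a live register holds $t$ after some input. By repeated use of (b), some continuation of the input produces an output containing an instance $t[\bar u]$. If $y_j$ occurs at $s$ distinct $\omega$-depths in $t$, fix one leaf of $u_j$. Its copies lie at $s$ distinct $\omega$-depths in that output, so $s\le r$. ∎

**Theorem 11 (comparison with an arbitrary transducer).** *There is an algorithm that decides equivalence of second-order STTs $A$ and $B$, provided that, for some $\omega$ and $r$, the leaves of each output of $A$ lie at no more than $r$ distinct $\omega$-depths. No assumption is made on $B$.*

*Proof.* Search for a word that distinguishes $A$ from $B$. In parallel, search for $\omega$ and $r$ such that both $A^\circ$ and $B^\circ$ have $\omega$-spread at most $r$, and then apply Theorem 8. If the transducers are inequivalent, the first search succeeds. If they are equivalent, they have the same outputs, and the second search succeeds by Lemma 10. ∎

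### 6.2 Noncommutative polynomial automata

One cannot test equality of noncommutative polynomials by substituting matrices of a fixed size, since every matrix algebra satisfies a nonzero homogeneous identity [2]. The letterplace encoding loses no information.

**Theorem 12 (noncommutative polynomial automata).** *Given $r\ge1$, one can decide whether all reachable register values of a transducer over $\mathbb Q\langle\Delta\rangle$ have at most $r$ nonzero homogeneous components. Equivalence of such transducers is decidable. Moreover, every system of equations over $\mathbb Q\langle\Delta\rangle$ in finitely many unknowns has a finite subsystem with the same solutions obeying this bound.*

*Proof.* Let $K=\mathbb Q(x_{a,p}:a\in\Delta,\ p\in\mathbb N)$, let $G$ be generated by the shift $\sigma$, and let $\xi$ be any indeterminate. The assignment $a\mapsto x_{a,0}\,\sigma$ extends to a ring homomorphism, under which
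$$a_1\cdots a_d\ \longmapsto\ x_{a_1,0}\,x_{a_2,1}\cdots x_{a_d,d-1}\,\sigma^d .$$
Distinct words have linearly independent images over $\mathbb Q$, so this is a simulation. The coefficient of $\sigma^d$ encodes the homogeneous component of degree $d$. Apply Theorem 6, and apply Proposition 5 with $C=\{x_{a,0}\,\sigma:a\in\Delta\}$. ∎

Registers of degree zero give the polynomial automata of [3]. Their Ackermann lower bound therefore applies already for $r=1$.

As an illustration, consider *random substitutions* [14]. At each step, every letter $a$ of a word is independently replaced by a word drawn from a finitely supported distribution $p_a$. Assume that the probabilities are rational and that, for each $a$, all words in the support of $p_a$ have the same letter counts. The distribution generated from $a$ is then a homogeneous polynomial $X_a$, which evolves by
$$X_a:=\sum_{b_1\cdots b_k}p_a(b_1\cdots b_k)\,X_{b_1}\cdots X_{b_k}.$$
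By Theorem 12, one can decide whether two such substitutions, started from given letters, generate the same distribution at every step. This is a probabilistic extension of D0L sequence equivalence.

### 6.3 Uniform morphisms

The next result concerns second-order substitution on words, and needs no hypothesis on reachable values.

**Theorem 13 (uniform morphisms).** *Equivalence of transducers over the uniform morphism algebra is decidable.*

*Proof.* Let $K=\mathbb Q(z)$ and $\xi=z$. Let $G$ consist of the commuting endomorphisms $\mu_n:z\mapsto z^n$, for $n\ge1$. For a morphism $h$ of length $n$, let $P^h_{j,i}$ be the sum of $z^p$ over the positions $p\in\{0,\dots,n-1\}$ at which $h(i)$ has the letter $j$. Encode $h$ by the matrix with entries $P^h_{j,i}\,\mu_n$. This encoding is injective and 1-sparse.

Let $h'$ have length $n'$. Each position of $h'(h(i))$ is uniquely of the form $pn'+p'$, with $0\le p<n$ and $0\le p'<n'$. Hence
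$$P^{h'\circ h}_{l,i}(z)=\sum_j P^{h'}_{l,j}(z)\,P^h_{j,i}(z^{n'}).$$
This says that $\alpha(h'\circ h)=\alpha(h')\,\alpha(h)$ as matrices over $K[G]$. Apply Theorem 6. ∎

In particular, one can compare functions computed in two stages: a copyful streaming string transducer produces a sequence of names of uniform morphisms, and these morphisms are then applied to a start letter.

### 6.4 A commutative output symbol

Let $\Gamma$ contain constants $a,b,0$, a unary symbol $s$, and binary symbols $f$ and $\langle\cdot,\cdot\rangle$. Let $\approx$ be the congruence generated by $\langle t,t'\rangle\approx\langle t',t\rangle$. It is compatible with substitution and preserves ordinary depths. Our reduction accumulates tests in the manner of the products of polynomials used in [3, 5].

**Theorem 14 (undecidability modulo commutativity).** *Equivalence modulo $\approx$ is undecidable for second-order STTs whose registers have at most one variable and spread at most 1 under ordinary depth. Compactness also fails for such terms.*

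*Proof.* Put $L(A,B,u,v)=\langle f(A,u),f(B,v)\rangle$. Comparing the two possible matchings at the root gives
$$L(A,B,u,v)\approx L(B,A,u,v)\iff A\approx B\ \text{ or }\ u\approx v.\tag{3}$$

Represent a number $n$ by four registers, holding $N_n=s^n(0)$, $P_n=s^{2n}(y_1)$, and terms $A_n,B_n\in T_1$. Here $A_0=a$, $B_0=b$, and
$$A_{n+1}=L(A_n,B_n,P_n,P_n[N_n]),\qquad B_{n+1}=L(B_n,A_n,P_n,P_n[N_n]).$$
Incrementing $n$ is a fixed update. Every occurrence of $y_1$ in these terms has depth $2n$. By (3) and induction on $n$,
$$A_n[N_m]\approx B_n[N_m]\iff m<n.\tag{4}$$
Thus $(A_n,B_n)$ satisfies exactly the first $n$ of the equations $X[N_m]\approx Y[N_m]$, for $m\in\mathbb N$. This disproves compactness.

Now add ground registers $U,W$, initialized to $a,b$. For two represented numbers $m,n$, the following update *requires* $m\ge n$:
$$(U,W):=\bigl(L(U,W,A_n[N_m],B_n[N_m]),\ L(W,U,A_n[N_m],B_n[N_m])\bigr).$$
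By (3) and (4), we have $U\not\approx W$ exactly when every requirement imposed so far was true.

Take a two-counter machine started with both counters zero. Our transducers read a sequence of its transitions and check the control flow in their finite state. For each counter, they represent the number $i$ of increments and the number $d$ of decrements.

- An increment increases $i$.
- A decrement increases $d$ and then requires $i\ge d$.
- A zero test requires $d\ge i$.

All requirements are true exactly when the input is a valid run. In the halting state, one transducer outputs $U$ and the other outputs $W$. They are inequivalent modulo $\approx$ if and only if the machine halts. ∎

## 7 Conclusion

Second-order substitution admits compactness and an equivalence test when variables occur at boundedly many depths. Both come from reading the depths stored in the registers as commuting endomorphisms of a field. The same criterion handles noncommutative polynomials with boundedly many homogeneous components, and uniform morphisms.

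Two gaps separate this result from equivalence of all macro tree transducers.

The first is unbounded spread. The simulation of Lemma 7 is faithful on all terms, but Lemma 4 would then need unboundedly many endomorphisms.

The second is branching input. Proposition 5 is independent of the shape of the input, but the certificates in Theorem 6 are not. At a branching node, the endomorphisms attached to one subtree act on the coefficients attached to another. We have not shown that the resulting identities follow, under $\vdash$, from separate invariants for the two subtrees.

Finally, our procedure searches for certificates and comes with no explicit complexity bound.
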